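\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cc}{\mathfrak c}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}

\title{Complete Monotonicity and Full Asymptotics\\ for Chenevier's Orthogonal Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xu proved Chenevier's conjecture that the critical vectors attached to the weight $(\arcsin x)/x$ have positive coordinates. We show that these coordinates, in all degrees at once, are the mixed moments of one probability measure on the unit square. The $t$-th power of the weight has this property exactly when $|t|\le1$. We also prove Xu's conjectured asymptotic for the Verblunsky coefficients. We identify its constant, show that its error term is optimal, and continue it to all orders. Further results are a uniform asymptotic for every coordinate and a complete expansion of the critical values. Finally, for every endpoint cusp covered by Xu's linear-response theorem, the nonlinear remainder is $o(n^{-2})$. The proofs rest on a homogeneous Hankel equation and a maximum principle.
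\end{abstract}

\section{Introduction}

Let $P_n$ be the orthogonal polynomials for the weight $(\arcsin x)/x$ on $(-1,1)$, with $P_n(1)=1$. They enter Chenevier's automorphic Hermite--Minkowski theorem \cite[Section 2.14]{Che} through the critical vectors $v_n=(v_{n,0},\dots,v_{n,n})$, where
\begin{equation}\label{eq:v}
 e^{in\theta}P_n(\cos\theta)=\sum_{k=0}^nv_{n,k}e^{2ik\theta}.
\end{equation}
Chenevier conjectured that $v_{n,k}>0$, and Xu proved this \cite[Theorem 1.1]{Xu}. Our first result strengthens Xu's theorem.

\begin{theorem}[Complete monotonicity]\label{thm:A}
There is a symmetric probability measure $\Omega$ on $[0,1)^2$, with $\Omega((0,1)^2)>0$, such that
\begin{equation}\label{eq:Omega}
 v_{n,k}=\iint s^k\tau^{n-k}\dd\Omega(s,\tau)\qquad(0\le k\le n).
\end{equation}
Each $v_n$ is strictly log-convex, and so decreases strictly from both ends to the middle. For the weight $((\arcsin x)/x)^t$, $t\in\mathbb R$, a representation \eqref{eq:Omega} by a positive measure on $[0,1]^2$ exists if and only if $|t|\le1$.
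\end{theorem}

Thus positivity is the case $p=q=0$ of the inequalities
\[
 \sum_{i=0}^p\sum_{j=0}^q(-1)^{i+j}\binom pi\binom qj v_{n+i+j,k+i}>0\qquad(p,q\ge0).
\]
We call a single or double sequence \emph{completely monotone} if it is the moment sequence of a finite positive measure on $[0,1]$ or $[0,1]^2$.

Our asymptotic results hold for a class of weights $e^{B(x)}$. For an even real $B\in C([-1,1])$, put
\[
 V(\theta)=B(\cos(\theta/2))-B(1),\qquad V_k=\frac1{2\pi}\int_0^{2\pi}V(\theta)\cos k\theta\dd\theta.
\]
We call $B$ a \emph{cusp perturbation} if $V\in C^2([0,2\pi])$, and a \emph{smooth} one if $V\in C^\infty([0,2\pi])$. The periodic extension of $V$ may have a corner at $0$. Set
\begin{equation}\label{eq:data}
\begin{gathered}
 \kappa=-\frac{V'(0)}\pi,\qquad
 \cc=\lim_{K\to\infty}\Bigl(\sum_{k=1}^KkV_k-\kappa\log K\Bigr),\\
 N=n+\tfrac12,\qquad \ell=\kappa\log(4N)+\cc,\\
 D(z)=(1-z)^{1/2}\exp\sum_{k\ge1}V_k(z^k-1),\qquad \frac1{D(z)}=\sum_{k\ge0}u_kz^k.
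\end{gathered}
\end{equation}
Chenevier's weight corresponds to $B_*=\log((\arcsin x)/x)$, for which $V(\theta)=\log\frac{\pi-\theta}{\pi\cos(\theta/2)}$. This is a smooth cusp perturbation. With $\psi=\Gamma'/\Gamma$, its constants are \cite[Theorem A.5]{Xu}
\[
 \kappa=\frac1{\pi^2},\qquad
 \cc=-\frac1\pi\int_0^\infty e^{-\pi s}\operatorname{Re}\psi(1+is)\dd s=0.0431127126\ldots.
\]
A sequence has a \emph{complete expansion} if there are polynomials $q_r$ of degree at most $r$ such that, for every $M$, it equals
\[
 \sum_{0\le r<M}q_r(\log N)N^{-r}+O(N^{-M}\log^MN).
\]

Let $A_n=(a_{|i-j|})_{0\le i,j\le n}$, where $a_d=\log2+\psi((d+1)/2)$. Chenevier's critical value $t_n$ and scale $r(n)$ satisfy $A_nv_n=t_n\one$ and $r(n)=2\pi e^{-t_n}$. Xu showed that $t_n$ increases, that $t_n=\log(n/4)+o(1)$, and that $\sum_kv_{n,k}\delta_{k/n}$ tends weakly to the arcsine law \cite[Theorem 1.2]{Xu}. We sharpen all three statements.

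\begin{theorem}[Critical values and local limit]\label{thm:B}
For Chenevier's weight, the sequences $(t_{n+1}-t_n)$ and $(r(n))$ are completely monotone. The sequence $t_n-\log N$ has a complete expansion, and
\begin{equation}\label{eq:t}
 t_n=\log\frac N4+\frac{2(\ell+\kappa)}N+\frac{1/24-2\ell^2}{N^2}+O\Bigl(\frac{\log^3N}{N^3}\Bigr).
\end{equation}
Uniformly for $0\le k\le n$,
\begin{equation}\label{eq:local}
 v_{n,k}=u_ku_{n-k}\Bigl(1+O\Bigl(\frac{\log n}n\Bigr)\Bigr).
\end{equation}
Here $u_0=\sqrt{e/2}$ and $u_k\sim(\pi k)^{-1/2}$.
\end{theorem}

We turn to the recurrence. For the weight $e^B$, with $P_n(1)=1$, it reads
\begin{equation}\label{eq:rec}
 2xP_n=(1-\alpha_{n-1})P_{n+1}+(1+\alpha_{n-1})P_{n-1}\qquad(n\ge1),
\end{equation}
where the $\alpha_j$ are the Verblunsky coefficients of the circle lift \cite[Section 2]{Xu}.

\begin{theorem}[Recurrence asymptotics]\label{thm:C}
For every smooth cusp perturbation, $N\alpha_{n-1}$ has a complete expansion, and
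\begin{equation}\label{eq:alpha}
 \alpha_{n-1}=-\frac1{2N}+\frac{\ell-\kappa}{N^2}-\frac{2(\ell^2-3\kappa\ell+\kappa^2)}{N^3}+O\Bigl(\frac{\log^3N}{N^4}\Bigr).
\end{equation}
In particular, for Chenevier's weight,
\begin{equation}\label{eq:conj}
 \alpha_{n-1}=-\frac1{2n+1}+\frac{\log n}{\pi^2n^2}+\frac{C_\alpha}{n^2}-\frac{2\log^2n}{\pi^4n^3}+O\Bigl(\frac{\log n}{n^3}\Bigr),
\end{equation}
with $C_\alpha=\cc+(\log4-1)/\pi^2=0.08225251\ldots$.
\end{theorem}

This proves \cite[Conjecture 4.6]{Xu} and shows that the conjectured error $O(n^{-3}\log^2n)$ is optimal. Xu obtained the terms of order $n^{-2}\log n$ and $n^{-2}$ for the derivative $\mathcal R_n[B]$ of $\alpha_{n-1}$ along the weights $e^{tB}$ at $t=0$ \cite[Theorems 1.3 and 4.4]{Xu}. The hypotheses of his Theorem 4.4 describe exactly the cusp perturbations, and the nonlinear statement needs nothing more.

\begin{theorem}[Nonlinear response]\label{thm:D}
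For every cusp perturbation,
\[
 \alpha_{n-1}+\frac1{2n+1}=\frac{\kappa\log(4n)+\cc-\kappa}{n^2}+o(n^{-2})=\mathcal R_n[B]+o(n^{-2}).
\]
In particular, $C_\alpha$ equals Xu's constant $C_{\mathrm{lin}}$.
\end{theorem}

We work with the Hankel matrices of the phase function $D/\overline D$. Inoue and Kasahara \cite{IK} and Bingham, Inoue and Kasahara \cite{BIK} expressed predictor and Verblunsky coefficients as Neumann series in such matrices. For a singularity $|1-z|^{-2d}$ with $0<d<1/2$, their estimates use geometric convergence, governed by $\sin\pi d$. Our weights have $d=-1/2$, where this ratio has modulus one. We use instead a solution of the homogeneous equation, which we control by a maximum principle.

For weights with a regular background, leading asymptotics of the polynomial coefficients are studied in \cite{RS}. Complete expansions of the recurrence coefficients for analytic modifications of Jacobi weights are due to Kuijlaars, McLaughlin, Van Assche and Vanlessen \cite{KMVV}. They contain no logarithms and do not cover a cusp. Logarithmic series similar to ours have been derived formally for the circular plate capacitor by Volin's method; see \cite{RR}. The rescaling in Appendix~\ref{app} is modelled on the running coupling used for that problem in \cite{BBHV}. We make no claim about convergence of our series, or about the numerical thresholds in Chenevier's finiteness theorem.

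Section~\ref{sec:cm} derives the Hankel equation and the moment representation. Section~\ref{sec:crit} solves the equation asymptotically and completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:rec} proves Theorems~\ref{thm:C} and~\ref{thm:D}. Appendix~\ref{app} computes the explicit coefficients.

From now on $B$ is a cusp perturbation, and $P_n,v_{n,k},\alpha_n$ refer to $e^B$. A superscript $\circ$ marks the Legendre case $B=0$, in which
\[
 u_k^\circ=g_k:=4^{-k}\binom{2k}k,\qquad v_{n,k}^\circ=g_kg_{n-k}.
\]
We write $\gamma$ for Euler's constant and $\Lambda=\log N$. Implied constants may depend on $B$ and on the order of an expansion. They depend on $n$ only when we write $O_n$.

\section{Orthogonal polynomials and complete monotonicity}\label{sec:cm}

Put $x=\cos(\theta/2)$ and $z=e^{i\theta}$. The measure $4e^{B(x)-B(1)}\dd x$ becomes $W\dd\theta$, where
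\[
 W(\theta)=2\sin(\theta/2)e^{V(\theta)}=|D(z)|^2\qquad(0\le\theta\le2\pi).
\]
Let $w_m=w_{-m}$ be the Fourier coefficients of $W$. Two integrations by parts show that
\begin{equation}\label{eq:l2}
 (k^2V_k-\kappa)_{k\ge1}\quad\text{and}\quad(m^2w_m+1/\pi)_{m\ge1}\quad\text{are square summable.}
\end{equation}
In particular, the limit $\cc$ exists. Write $D(z)=\sum d_kz^k$.

\begin{lemma}\label{lem:u}
One has $\sum|d_k|<\infty$, $\sum d_k=0$, and
\[
 u_k-g_k=O(k^{-3/2}\log k),\qquad\sum_{i\le k}(u_i-g_i)=O(k^{-1/2}\log k).
\]
\end{lemma}
\begin{proof}
Power series with coefficients $O((k+1)^{-2})$ form a Banach algebra. It contains $E(z)=\exp\sum V_k(1-z^k)=\sum E_kz^k$ and $1/E$. Since $D=(1-z)^{1/2}/E$, the assertions on $d_k$ follow. As $E(1)=1$,
\[
 u_k-g_k=\sum_{i\le k/2}E_i(g_{k-i}-g_k)+\sum_{k/2<i\le k}E_ig_{k-i}-g_k\sum_{i>k/2}E_i.
\]
In the first sum $g_{k-i}-g_k=O(ik^{-3/2})$, which gives the first estimate. The second follows because $\sum_k(u_k-g_k)=\lim_{s\uparrow1}(E(s)-1)/\sqrt{1-s}=0$.
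\end{proof}

For $m\ge0$, put $\mu=m+1/2$ and define the phase coefficients
\begin{equation}\label{eq:b}
 b_m=\frac1{2\pi}\int_0^{2\pi}z^m\frac{D(z)}{\overline{D(z)}}\dd\theta=\sum_{i\ge0}d_iu_{m+i}.
\end{equation}

\begin{lemma}\label{lem:b}
One has $b_m^\circ=1/(\pi\mu)$ and
\begin{equation}\label{eq:b1}
 b_m=\frac1{\pi\mu}-\frac{2(\kappa\log\mu+\cc)}{\pi\mu^2}+o(\mu^{-2}).
\end{equation}
If $B$ is smooth, there are polynomials $p_r$ of degree at most $r$, with $p_0=1$, such that for every $M$
\begin{equation}\label{eq:bM}
 b_m=\sum_{r<M}\frac{p_r(\log\mu)}{\pi\mu^{r+1}}+O(\mu^{-M-1}\log^M\mu).
\end{equation}
The terms with $r\le2$ are obtained from $\pi^{-1}\int_0^\infty e^{-\mu y}\Theta(y)\dd y$ by termwise integration of the expansion at $y=0$ of
\begin{equation}\label{eq:Theta}
 \Theta(y)=\exp\bigl(2\kappa y\log y-2(\cc+\kappa-\kappa\gamma)y-\tfrac12\pi^2\kappa^2y^2\bigr).
\end{equation}
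\end{lemma}
\begin{proof}
We have $D/\overline D=-ie^{i\theta/2+i\widetilde V}$, where $\widetilde V=2\sum V_k\sin k\theta$. This gives $b_m^\circ$. Choose a smooth $\chi$, equal to one near $0$, with $\chi(\theta)+\chi(2\pi-\theta)=1$. By symmetry,
\[
 \pi b_m=\operatorname{Im}\int_0^{2\pi}\chi(\theta)e^{i\mu\theta}e^{i\widetilde V(\theta)}\dd\theta.
\]
We use the standard endpoint formula, valid up to an error smaller than every power of $1/\mu$:
\begin{equation}\label{eq:endpoint}
 \operatorname{Im}\int_0^{2\pi}\chi e^{i\mu\theta}\theta^r\log^q\theta\dd\theta\simeq\operatorname{Re}\int_0^\infty e^{-\mu y}(iy)^r\Bigl(\log y+\frac{i\pi}2\Bigr)^q\dd y.
\end{equation}
It follows by inserting an Abel factor, rotating the half-line, and integrating the part with $1-\chi$ by parts.

On $(0,2\pi)$, the sum $\sum k^{-2r}\sin k\theta$ is a multiple of $\theta^{2r-1}\log\theta$ plus an odd function analytic on $(-2\pi,2\pi)$. For $r=1$ it is $\theta-\theta\log\theta+O(\theta^3)$. Put
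\[
 T(\theta)=2\theta(\cc+\kappa-\kappa\gamma-\kappa\log\theta).
\]
By \eqref{eq:l2}, $\widetilde V-T$ has a square integrable second derivative on the support of $\chi$. It vanishes at $0$ together with its first derivative. Hence $e^{i\widetilde V}-1-iT$ vanishes there in the same way and has an integrable second derivative. Two integrations by parts and the Riemann--Lebesgue lemma show that it contributes $o(\mu^{-2})$. Applying \eqref{eq:endpoint} to $1+iT$ gives \eqref{eq:b1}.

If $B$ is smooth, $V_k$ has an asymptotic expansion in powers of $k^{-2}$. So $\widetilde V-T$ has a termwise differentiable expansion at $0$ in $\theta^r$ and $\theta^r\log\theta$, with $r\ge3$ odd. Therefore $e^{i\widetilde V}$ has one in $\theta^r\log^q\theta$, with $q\le r$. The remainder after the terms $r\le M$ can be integrated by parts $M+1$ times, and \eqref{eq:endpoint} gives \eqref{eq:bM}. Finally,
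\[
 \operatorname{Re}e^{iT(iy)}=\exp\bigl(2\kappa y\log y-2(\cc+\kappa-\kappa\gamma)y\bigr)\cos\pi\kappa y,
\]
which agrees with $\Theta$ through the terms $y^2\log^qy$.
\end{proof}

For $j\ge-n-1$, put $(K_nf)_j=\sum_{k\ge0}b_{n+1+j+k}f_k$.

\begin{proposition}[The Hankel equation]\label{prop:hankel}
For $n,j\ge0$, define
\[
 y_j^{(0)}=-\sum_{i>j}w_i,\qquad y_j^{(n)}=\sum_{k=0}^nv_{n,k}y_{j+k}^{(0)},\qquad Y_n(z)=\sum_{j\ge0}y_j^{(n)}z^j,
\]
and write $Y_n/D=\sum_{j\ge0}h_j^{(n)}z^j$. Then
\begin{equation}\label{eq:hankel}
 h_j^{(n)}=(K_nh^{(n)})_j,\qquad h_j^{(n)}=\frac{\log j+O_n(1)}{\pi^{3/2}\sqrt j}\quad(j\to\infty).
\end{equation}
Use the first equation to define $h_j^{(n)}$ for $-n-1\le j<0$. With $u_{-1}=0$,
\begin{equation}\label{eq:vh}
 v_{n,k}=\sum_{i=0}^k(u_i-u_{i-1})h_{i-k-1}^{(n)}.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:l2}, Cauchy--Schwarz and $\sum_kv_{n,k}=1$, we have $y_j^{(n)}=1/(\pi j)+O_n(j^{-3/2})$. Split $h_j^{(n)}=\sum_iy_i^{(n)}u_{j-i}$ at $i=j/2$ and use Lemma~\ref{lem:u}. This gives the estimate in \eqref{eq:hankel}. Also $Y_n+\pi^{-1}\log(1-z)$ is bounded in the disk, so $H=Y_n/D$ belongs to the Hardy space $H^1$.

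Put $\VV_n(z)=\sum_kv_{n,k}z^k$. On the circle,
\begin{equation}\label{eq:split}
 W\VV_n=(1-\bar z)Y_n(\bar z)+z^n(1-z)Y_n(z).
\end{equation}
To see this, note that the Fourier coefficients of both sides are invariant under $m\mapsto n-m$. They agree for $m<0$ by definition. They vanish for $0<m<n$, since $P_n$ is orthogonal to the Chebyshev polynomial of degree $|n-2m|$. They agree at $m=0,n$ because, on each side, all coefficients sum to zero.

Division by $(1-z)\overline D$ gives an identity in $L^1$:
\[
 \frac{D\VV_n}{1-z}=-\bar zH(\bar z)+z^nH(z)\frac D{\overline D}.
\]
For $j\ge-n-1$, the coefficient of $z^{-1-j}$ in the last term is $(K_nh^{(n)})_j$. Indeed, $H(sz)\to H(z)$ in $L^1$ as $s\uparrow1$, and the series converges absolutely by \eqref{eq:b1}. The left side lies in $H^1$. Its coefficients of negative index therefore give the Hankel equation, and its $m$-th Taylor coefficient is $h_{-1-m}^{(n)}$ for $0\le m\le n$. Multiplication by $(1-z)/D$ proves \eqref{eq:vh}.
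\end{proof}

In particular, $h_{-1}^{(n)}=v_{n,0}/u_0$ and $h_0^{(n)}=u_0y_0^{(n)}$. Integrating \eqref{eq:split} against $\overline{\VV_n}$ gives
\begin{equation}\label{eq:omega}
 \pi h_0^{(n)}h_{-1}^{(n)}=\int_{-1}^1P_n^2e^{B-B(1)}\dd x=:\frac1{\omega_n}.
\end{equation}
So neither factor vanishes. The recurrence \eqref{eq:rec} says that
\[
 (1+z)\VV_n=(1-\alpha_{n-1})\VV_{n+1}+(1+\alpha_{n-1})z\VV_{n-1}.
\]
Evaluate it at $z=0$. Then multiply it by $W$ and take the coefficient of $z$. For $n\ge2$ we obtain
\begin{equation}\label{eq:ratios}
 h_{-1}^{(n)}=(1-\alpha_{n-1})h_{-1}^{(n+1)},\qquad h_0^{(n)}=(1+\alpha_{n-1})h_0^{(n-1)}.
\end{equation}

The leading behaviour in \eqref{eq:hankel} does not depend on $n$. This allows us to compare different degrees by the following lemma.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $K=(K_{jk})_{j,k\ge0}$ have positive entries, and let $p>0$ satisfy $Kp\le p$. If $f\le Kf$ and $f_j/p_j\to0$, then $f\le0$.
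\end{lemma}
\begin{proof}
Otherwise $f/p$ attains a positive maximum $c$ at some $j$. Since $f_k<cp_k$ for large $k$, we get $cp_j\le(Kf)_j<c(Kp)_j\le cp_j$.
\end{proof}

Completely monotone sequences are closed under products, convergent positive sums and integrals, and finite pointwise limits.

\begin{theorem}\label{thm:cm}
Suppose that $(u_k)$ is completely monotone. Then $h_j^{(0)}>0$ and $n\mapsto h_j^{(n)}$ is completely monotone for each $j\ge0$. The double sequence $(j,k)\mapsto v_{j+k,k}$ is completely monotone and strictly positive.
\end{theorem}
\begin{proof}
Write $u_k=\int s^k\dd U(s)$. Since $u_k\sim g_k$, the measure $U$ lives on $[0,1)$ and charges $(0,1)$. By \eqref{eq:b},
\[
 b_m=\int s^mD(s)\dd U(s).
\]
As $D>0$ on $[0,1)$, the sequence $(b_m)$ is positive and completely monotone.

The sequence $(u_k)$ is positive and log-convex. Kaluza's theorem \cite{Kal} says that the reciprocal of such a power series has nonpositive coefficients of positive index. Thus $d_i\le0$ for $i\ge1$. From $w_m=\sum_ld_ld_{l+m}$ and $\sum d_l=0$ we get
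\[
 y_j^{(0)}=\sum_{l\ge1}d_l(d_{j+1}+\dots+d_{j+l})\ge0.
\]
Also $y_0^{(0)}=w_0/2>0$. Hence $p:=h^{(0)}$ is positive, and $K_np\le K_0p=p$.

Lemma~\ref{lem:max}, applied to $h^{(n)}-p$, gives $h^{(n)}\le p$. The iterates $K_n^mp$ decrease to a fixed point $f$ of $K_n$ with $h^{(n)}\le f\le p$. By \eqref{eq:hankel}, $(f-h^{(n)})/p\to0$. A second application of the lemma gives
\[
 h^{(n)}=\lim_{m\to\infty}K_n^mh^{(0)}.
\]
Each coordinate of $K_n^mh^{(0)}$ is a positive combination of products of shifts of $(b_n)$. So $h_j^{(n)}$ is completely monotone in $n$.

Formula \eqref{eq:vh} now becomes
\[
 v_{j+k,k}=\sum_{l\ge0}h_l^{(j+k)}\int s^{j+l}e_k(s)D(s)\dd U(s),
\]
where
\[
 e_k(s)=\sum_{i=0}^k(u_i-u_{i-1})s^i=\frac{1-s}{D(s)}+\int\frac{s(1-\tau)}{1-s\tau}(s\tau)^k\dd U(\tau).
\]
The factors $h_l^{(j+k)}$, $s^j$ and $e_k(s)$ are each completely monotone in $(j,k)$, and hence so is $v_{j+k,k}$. It is strictly positive because $e_k(s)>0$ and $h_l^{(n)}>0$ for large $l$.
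\end{proof}

\begin{proposition}\label{prop:range}
For $B=tB_*$, the sequence $(u_k)$ is completely monotone if and only if $|t|\le1$.
\end{proposition}
\begin{proof}
For $B_*$, the proof of \cite[Theorem 4.1]{Xu} gives the first equality in
\[
 V_k=\frac1\pi\int_0^\infty\frac{e^{-\pi s}\dd s}{k^2+s^2}
 =\frac1k\int_0^\infty\frac{e^{-ky}\dd y}{\pi^2+y^2}
 =\frac1\pi\int_0^\infty e^{-ky}\arctan\frac y\pi\dd y.
\]
Hence, for $tB_*$,
\[
 \frac1{D(z)}=u_0\exp\int_1^\infty\Bigl(\frac1{\lambda-z}-\frac1\lambda\Bigr)\vartheta(\lambda)\dd\lambda,\qquad
 \vartheta(\lambda)=\frac12-\frac t\pi\arctan\frac{\log\lambda}\pi.
\]
This function is analytic off $[1,\infty)$ and positive on $(-\infty,1)$. By \cite[Theorem 1]{LP}, such a function has completely monotone Taylor coefficients exactly when its imaginary part is nonnegative in the upper half-plane.

If $|t|\le1$, then $0\le\vartheta\le1$. The imaginary part of the exponent then lies in $[0,\pi]$, as required. If $|t|>1$, some $\lambda>1$ has $\sin\pi\vartheta(\lambda)<0$. The imaginary part of the exponent tends to $\pi\vartheta(\lambda)$ as $z\to\lambda+i0$, so the condition fails.
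\end{proof}

\section{Critical values and limiting vectors}\label{sec:crit}

Put $x_j=(j+1/2)/N$ and $J_n=\{j\in\mathbb Z:j\ge-n/2-1\}$. For $n\ge1$ and $j\in J_n$, we have $x_j\ge-2/3$. The entry $b_{n+1+j+k}$ has $\mu=N(1+x_j+x_k)$. So $K_n^\circ$ is the midpoint discretization of $\HH=\HH[Q_0]$, where
\[
 \HH[Q]F(x)=\int_0^\infty Q(1+x+y)F(y)\dd y,\qquad Q_0(\xi)=\frac1{\pi\xi}.
\]
For $x\ge0$, the function $\sigma(x)=(x+1/2)^{-1/2}$ satisfies
\begin{equation}\label{eq:super}
 \sigma(x)-\HH\sigma(x)=\frac1\pi\int_{-1/2}^0\frac{\sigma(y)\dd y}{1+x+y}\ge\frac{\sqrt2}{\pi(1+x)}.
\end{equation}

Call a sequence $(b'_m)$ \emph{$\delta$-small} if $|b'_m|\le\delta N^{-1}(\mu/N)^{-7/4}$ for $\mu\ge N/3$. In that case,
\begin{equation}\label{eq:small}
 \sum_{k\ge0}|b'_{n+1+j+k}|(1+x_k)^{-1/3}\le\frac{C\delta}{1+x_j}\qquad(j\in J_n),
\end{equation}
because $3/4+1/3>1$. By \eqref{eq:b1}, $b-b^\circ$ is $O(\Lambda/N)$-small.

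\begin{lemma}[Stability]\label{lem:stab}
Let $n$ be large and fix a sign. Suppose that $f_j=O_n(j^{-1/2})$ and $|f_j\pm(K_nf)_j|\le\varepsilon/(1+x_j)$ on $J_n$. Then $|f_j|\le C\varepsilon(1+x_j)^{-1/2}$ on $J_n$.
\end{lemma}
\begin{proof}
Let $\|f\|=\sup_{j\ge0}|f_j|(1+x_j)^{1/2}$, which is finite. By \eqref{eq:small},
\[
 |f_j|\le(K_n^\circ|f|)_j+\frac{\varepsilon'}{1+x_j},\qquad\varepsilon'=\varepsilon+C\|f\|\Lambda/N.
\]
The integrand defining $\HH\sigma$ is convex, so its midpoint sum is at most the integral. By \eqref{eq:super}, the sequence $\tilde f_j=|f_j|-\pi\varepsilon'\sigma(x_j)/\sqrt2$, $j\ge0$, satisfies $\tilde f\le K_n^\circ\tilde f$.

Apply Lemma~\ref{lem:max}, taking for $p$ the positive sequence $h^{(0)}$ of the Legendre weight. This gives $\tilde f\le0$, so $\|f\|\le\pi\varepsilon'$. For large $n$ it follows that $\|f\|\le2\pi\varepsilon$. For negative $j\in J_n$, the hypothesis gives $|f_j|\le3\varepsilon+C\|f\|$.
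\end{proof}

Differences of the sequences $h^{(n)}$ satisfy inhomogeneous equations. Define
\[
 R_{n,j}^+=\frac{h_j^{(n)}-h_{j-1}^{(n+2)}}{h_{-1}^{(n+2)}},\qquad
 R_{n,j}^-=\frac{h_{j-1}^{(n+1)}-h_j^{(n+1)}}{h_{-1}^{(n+1)}}.
\]
Shifting the summation index in \eqref{eq:hankel}, and using \eqref{eq:ratios}, we find
\begin{equation}\label{eq:R}
 R_{n,j}^\pm\mp(K_nR_n^\pm)_j=b_{n+1+j},\qquad
 \frac{1+\alpha_n}{1-\alpha_n}=\frac{1-R_{n,0}^-}{1+R_{n,0}^+}.
\end{equation}

\begin{lemma}\label{lem:compare}
On $J_n$, one has $R_{n,j}^\pm=O(N^{-1}(1+x_j)^{-1/2})$. If $\check B$ is a second cusp perturbation and $b-\check b$ is $\delta$-small, then $R_{n,j}^\pm-\check R_{n,j}^\pm=O(\delta/N)$ on $J_n$.
\end{lemma}
\begin{proof}
The logarithms in \eqref{eq:hankel} cancel, so $R_{n,j}^\pm=O_n(j^{-1/2})$. Lemma~\ref{lem:stab} gives the first bound. For $f=R_n^\pm-\check R_n^\pm$, \eqref{eq:small} gives
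\[
 f_j\mp(K_nf)_j=(b-\check b)_{n+1+j}\pm\bigl((K_n-\check K_n)\check R_n^\pm\bigr)_j=O\Bigl(\frac\delta{N(1+x_j)}\Bigr).
\]
Apply Lemma~\ref{lem:stab} again.
\end{proof}

The limiting profile of $h^{(n)}$ is the positive function $F_0(x)={}_2F_1(\frac12,\frac12;1;-x)$. It satisfies $\HH F_0=F_0$ by Lemma~\ref{lem:hyp}. For large $x$ \cite[Section 15.8(ii)]{DLMF},
\begin{equation}\label{eq:F0}
 F_0(x)=x^{-1/2}\bigl(f_1(1/x)\log x+f_2(1/x)\bigr),
\end{equation}
with $f_1,f_2$ analytic at zero and $f_1(0)=1/\pi$.

\begin{theorem}[Expansion of the Hankel solution]\label{thm:expand}
Let $B$ be smooth. There are polynomials $F_r$ in $\Lambda$, of degree at most $r$, whose coefficients are smooth functions on $[-2/3,\infty)$, such that for every $M\ge1$
\begin{equation}\label{eq:expand}
 \sqrt{\pi N}\,h_j^{(n)}=\sum_{r<M}\frac{F_r(x_j)}{N^r}+O\Bigl(\frac{\Lambda^M}{N^M}\Bigr)\qquad(j\in J_n).
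\end{equation}
For $M=1$ this holds for every cusp perturbation.
\end{theorem}
\begin{proof}
We first solve the limiting equation. Let $\mathcal G$ be the space of smooth $G$ on $[-2/3,\infty)$ with $G^{(i)}=O((1+x)^{-1-i})$ for all $i$. For $G\in\mathcal G$, iteration of \eqref{eq:super} gives $\sum_m\HH^m|G|\le C\sigma$ on $[0,\infty)$. Thus $F=\sum_m\HH^mG$ solves $F-\HH F=G$ there, and this equation extends $F$ to $[-2/3,\infty)$. Differentiating it gives $F^{(i)}=O((1+x)^{-1/2-i})$. The same bounds hold for $F_0$ with an extra factor $\log(3+x)$. The argument of Lemma~\ref{lem:max}, with $p=F_0$, shows that $F$ is the only continuous solution that is $O(x^{-1/2})$. We denote it by $(1-\HH)^{-1}G$.

Next we expand the discrete operator. Put $Q_q(\xi)=p_q(\Lambda+\log\xi)/(\pi\xi^{q+1})$. By \eqref{eq:bM},
\begin{equation}\label{eq:kernel}
 b_m=\frac1N\sum_{q<M}N^{-q}Q_q(\mu/N)+b'_m,\qquad b'\text{ is }O(\Lambda^M/N^M)\text{-small}.
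\end{equation}
For $M=1$ this needs only \eqref{eq:b1}. The midpoint Euler--Maclaurin formula reads, with absolute constants $\epsilon_i$,
\begin{equation}\label{eq:EM}
 \frac1N\sum_{k\ge0}\varphi(x_k)=\int_0^\infty\varphi+\sum_{2\le i<M}\frac{\epsilon_i\varphi^{(i-1)}(0)}{N^i}+O\Bigl(N^{-M}\int_0^\infty|\varphi^{(M)}|\Bigr).
\end{equation}

For $r\ge1$, define $F_r=(1-\HH)^{-1}G_r$ recursively, where
\begin{equation}\label{eq:Gr}
 G_r(x)=\sum_{q=1}^r\HH[Q_q]F_{r-q}(x)+\sum_{\substack{i+q+l=r\\ i\ge2}}\epsilon_i\,\partial_y^{i-1}\bigl[Q_q(1+x+y)F_l(y)\bigr]_{y=0}.
\end{equation}
Inductively, $G_r$ has degree at most $r$ in $\Lambda$, and its coefficients lie in $\mathcal G$. Indeed, the $i$-th derivative of an integral term is $O((1+x)^{-3/2-i})$ up to logarithms. The boundary terms are combinations of derivatives of $Q_q(1+x)$.

Let $\tilde f_j=\sum_{r<M}N^{-r}F_r(x_j)$. Compute $K_n\tilde f$ by \eqref{eq:kernel} and \eqref{eq:EM}. By \eqref{eq:Gr}, all terms of order below $M$ cancel in $\tilde f-K_n\tilde f$. The remaining explicit terms have the same form as those of $G_r$, with $r\ge M$. The contribution of $b'$ is bounded by \eqref{eq:small}. For the remainders in \eqref{eq:EM}, use
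\[
 \bigl|\partial_y^M[Q_q(1+x+y)F_l(y)]\bigr|\le\frac{C\Lambda^{q+l}\log(3+y)}{(1+x)(1+y)^{M+1/2}}.
\]
Altogether,
\[
 \tilde f_j-(K_n\tilde f)_j=O\Bigl(\frac{\Lambda^M}{N^M(1+x_j)}\Bigr)\qquad(j\in J_n).
\]
By \eqref{eq:hankel} and \eqref{eq:F0}, $\sqrt{\pi N}h_j^{(n)}-\tilde f_j=O_n(j^{-1/2})$. Lemma~\ref{lem:stab} applied to this difference proves \eqref{eq:expand}.
\end{proof}

\begin{corollary}\label{cor:omega}
Let $B$ be smooth, and put $\varpi(N)=N+2\ell+4\kappa\ell/N$. The sequences $\omega_n/N$ and $N\alpha_{n-1}$ have complete expansions, and
\begin{equation}\label{eq:varpi}
 \omega_n=\varpi(N)+O(\Lambda^3/N^2),\qquad\omega_n\alpha_{n-1}=-\tfrac12\varpi'(N)+O(\Lambda^3/N^3).
\end{equation}
\end{corollary}
\begin{proof}
Take $j=0,-1$ in \eqref{eq:expand} and use Taylor's formula at $x=0$. Then $\sqrt{\pi N}h_0^{(n)}$ and $\sqrt{\pi N}h_{-1}^{(n)}$ have complete expansions with leading term one. By \eqref{eq:omega}, so does $\omega_n/N$. Its first terms are computed in Proposition~\ref{prop:coeff}.

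An expansion valid to all orders may be differenced termwise. This gains a factor $1/N$ without raising the degree in $\Lambda$. Since $\alpha_{n-1}=(h_0^{(n)}-h_0^{(n-1)})/h_0^{(n-1)}$, both $N\alpha_{n-1}$ and $\zeta_n=\omega_n\alpha_{n-1}$ have complete expansions.

By \eqref{eq:omega} and \eqref{eq:ratios}, $\omega_n(1+\alpha_{n-1})=\omega_{n-1}(1-\alpha_{n-2})$. That is, $\zeta_n+\zeta_{n-1}=\omega_{n-1}-\omega_n$. Insert the asymptotic series $\zeta(N)$ and $\omega(N)$, and expand about $N-1/2$. This gives the identity of formal series
\[
 2\zeta+\zeta''/4+\cdots=-\omega'-\omega'''/24-\cdots.
\]
Here $\zeta''$ and $\omega'''$ begin at order at most $\Lambda/N^3$, which proves the second formula.
\end{proof}

\begin{theorem}[Uniform local limit]\label{thm:local}
For every cusp perturbation, uniformly in $0\le k\le n$,
\[
 v_{n,k}=u_ku_{n-k}+O(g_kg_{n-k}\Lambda/N).
\]
\end{theorem}
\begin{proof}
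By symmetry we may assume $k\le n/2$. Write $R_j=R_{n-1,j}^-$. Summation by parts in \eqref{eq:vh} gives
\[
 v_{n,k}=h_{-1}^{(n)}\Bigl(u_k+\sum_{i<k}u_iR_{i-k}\Bigr).
\]
In the Legendre case this says that $\sum_{i<k}g_iR_{i-k}^\circ=g_k(g_{n-k}/g_n-1)$.

Lemma~\ref{lem:compare} gives $R_j^\circ=O(1/N)$ and $R_j-R_j^\circ=O(\Lambda/N^2)$. Differencing the first equation of \eqref{eq:R} in $j$ gives $R_j^\circ-R_{j+1}^\circ=O(N^{-2})$. By Lemma~\ref{lem:u}, $\sum_{l\le i}(u_l-g_l)=O(\Lambda g_i)$ for $i\le n$. Also $\sum_{i<k}g_i=2kg_k$. Therefore
\[
 \sum_{i<k}u_i(R_{i-k}-R_{i-k}^\circ)=O(g_k\Lambda/N),\qquad
 \sum_{i<k}(u_i-g_i)R_{i-k}^\circ=O(g_k\Lambda/N),
\]
where the second estimate uses summation by parts. Moreover, $g_{n-k}/g_n-1=O(k/N)$ and $k(u_k-g_k)=O(\Lambda g_k)$. Hence
\[
 v_{n,k}=h_{-1}^{(n)}\bigl(u_kg_{n-k}/g_n+O(g_k\Lambda/N)\bigr).
\]
Finally, $h_{-1}^{(n)}/g_n$ and $u_{n-k}/g_{n-k}$ are both $1+O(\Lambda/N)$, by \eqref{eq:expand} with $M=1$ and Lemma~\ref{lem:u}.
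\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $|t|\le1$, Theorem~\ref{thm:cm} and Proposition~\ref{prop:range} give $\Omega$. Conversely, if $\Omega$ exists, then $u_k=\lim_{j\to\infty}v_{j+k,k}/g_j$ is completely monotone. This forces $|t|\le1$.

The measure has mass $v_{0,0}=1$, and it is symmetric because its moments are. It gives no mass to the sides $s=1$ and $\tau=1$, because $v_{n,0}\to0$. It therefore charges the open square, because $v_{2,1}>0$.

Cauchy--Schwarz gives $v_{n,k}^2\le v_{n,k-1}v_{n,k+1}$. Equality would make $s/\tau$ constant almost everywhere on the open square, and the constant would be one by symmetry. Then $v_{m,k}$ would be independent of $k\in\{1,\dots,m-1\}$ for every $m$. This contradicts Theorem~\ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $B=B_*$. All $u_k$ are positive and $u_k\sim g_k$, so Theorem~\ref{thm:local} gives \eqref{eq:local}. Since $V(0)=0$ and $V_0=\log2-1$, we have $u_0=e^{-V_0/2}=\sqrt{e/2}$.

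The circle moments computed in \cite[Section 2]{Xu} are, in our normalization,
\[
 w_m=-\frac2\pi\int_0^1s^{m-1}\frac{1-s}{1+s}\dd s\qquad(m\ge1).
\]
Hence $\pi y_j^{(0)}=2\int_0^1s^j(1+s)^{-1}\dd s=a_{j+1}-a_j$. The first row of $A_nv_n=t_n\one$ now gives
\begin{equation}\label{eq:ty}
 \pi\sum_{j<J}y_j^{(n)}=\sum_kv_{n,k}a_{J+k}-t_n.
\end{equation}
Subtract the case $n=0$ and let $J\to\infty$. By Abel's theorem,
\[
 t_n-t_0=\pi\lim_{s\uparrow1}\bigl(Y_0(s)-Y_n(s)\bigr).
\]
By Theorem~\ref{thm:cm}, $Y_n(s)=D(s)\sum_{j\ge0}h_j^{(n)}s^j$ is completely monotone in $n$. So are $Y_n(s)-Y_{n+1}(s)$ and $\exp(\pi Y_n(s)-\pi Y_0(s))$. Letting $s\uparrow1$ proves the assertions about $t_{n+1}-t_n$ and $r(n)$.

By \eqref{eq:ty} with $J=1$, the vector $A_n(0,v_{n-1})^{\mathsf T}$ equals $t_{n-1}\one$ except for an additional $\pi y_0^{(n-1)}$ in its first coordinate. Pairing it with $v_n$ gives
\[
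 t_n-t_{n-1}=\pi y_0^{(n-1)}v_{n,0}=\frac1{\omega_n(1+\alpha_{n-1})}=\frac1{\varpi(n)}+O(\Lambda^3/N^4).
\]
By Corollary~\ref{cor:omega}, $N(t_n-t_{n-1})$ has a complete expansion with leading term one. Euler--Maclaurin summation of the tails then gives one for $t_n-\log N$.

Let $\mathcal T(N)$ be the sum of the three main terms in \eqref{eq:t}. Then
\[
 \mathcal T'(N)+\frac1{12N^3}=\frac1N-\frac{2\ell}{N^2}+\frac{4\ell^2-4\kappa\ell}{N^3}=\frac1{\varpi(N)}+O(\Lambda^3/N^4).
\]
Thus $\mathcal T(n+\frac12)-\mathcal T(n-\frac12)=1/\varpi(n)+O(\Lambda^3/N^4)$. Since $t_n-\mathcal T(N)\to0$ by \cite[Theorem 1.2]{Xu}, summation proves \eqref{eq:t}.
\end{proof}

\section{Recurrence asymptotics and nonlinear response}\label{sec:rec}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The complete expansion is part of Corollary~\ref{cor:omega}. Dividing the two formulas in \eqref{eq:varpi} gives, up to $O(\Lambda^3/N^4)$,
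\[
 \alpha_{n-1}=-\frac1{2N}\Bigl(1+\frac{2\kappa}N+\frac{4\kappa(\kappa-\ell)}{N^2}\Bigr)\Bigl(1-\frac{2\ell}N+\frac{4\ell(\ell-\kappa)}{N^2}\Bigr).
\]
This is \eqref{eq:alpha}. Substituting $N=n+1/2$ and $\kappa=\pi^{-2}$ gives \eqref{eq:conj}.
\end{proof}

The monic recurrence coefficients are $\beta_n=(1-\alpha_{n-2})(1+\alpha_{n-1})/4$. Inserting the complete expansion gives the following unconditional and sharper form of \cite[Proposition 4.7]{Xu}.

\begin{corollary}
For every smooth cusp perturbation,
\[
 \beta_n=\frac{n^2}{4n^2-1}-\frac{\kappa\log(4n)+\cc-2\kappa}{4n^3}+O\Bigl(\frac{\log^2n}{n^4}\Bigr).
\]
\end{corollary}

We now recall Xu's linear theorem \cite[Theorem 4.4]{Xu}. Let $\mathcal LB=-((1-x^2)B')'$. Suppose that $B\in C([-1,1])\cap C^2((-1,1))$ is even and real, that $(1-x^2)B'\to0$ at $\pm1$, and that $\mathcal LB=a/\sqrt{1-x^2}+J$ with $J\in C([-1,1])$. Then
\begin{equation}\label{eq:linear}
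 n^2\mathcal R_n[B]=\frac a{2\pi}(\log(16n)+\gamma)+\frac14\langle J\rangle+o(1),
\end{equation}
where $\langle J\rangle$ is the mean of $J(\cos(\theta/2))$ over $[0,\pi]$.

In the angular variable, $\mathcal LB=-4V''-2\cot(\theta/2)V'$. So every cusp perturbation satisfies these hypotheses, with $a=2\pi\kappa$. Conversely, the hypotheses give
\[
 V'(\theta)=-\frac1{4\sin(\theta/2)}\Bigl(a\theta+\int_0^\theta J(\cos(s/2))\sin(s/2)\dd s\Bigr),
\]
which is $C^1$ on $[0,\pi]$. The two classes therefore coincide.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The function $V^\sharp=\theta(\theta-2\pi)/2$ has $V_k^\sharp=k^{-2}$, so its constants $(\kappa,\cc)$ are $(1,\gamma)$. Those of $2(\cos k\theta-1)$ are $(0,k)$. Hence
\[
 \check V=\kappa V^\sharp+2(\cc-\kappa\gamma)(\cos\theta-1)
\]
defines a smooth cusp perturbation with the same constants as $B$. By \eqref{eq:b1}, $b-\check b$ is $o(1/N)$-small. Lemma~\ref{lem:compare} and \eqref{eq:R} give $\alpha_n-\check\alpha_n=o(n^{-2})$. The first equality of the theorem now follows from Theorem~\ref{thm:C}.

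By \eqref{eq:linear}, the second equality amounts to
\[
 \tfrac14\langle J\rangle=\cc-\kappa(1+\gamma+\log4).
\]
Both sides are linear in $V$ and continuous in the $C^2$ norm. The functions $V^\sharp$ and $\cos k\theta-1$ span a dense subspace, since $V-\kappa V^\sharp$ extends to an even periodic $C^2$ function. It suffices to check these cases.

For $2(\cos k\theta-1)$, both sides equal $k$, because $\cot(\theta/2)\sin k\theta$ has mean one. For $V^\sharp$,
\[
 J=-4-2\theta\cot(\theta/2)-2\pi\tan(\theta/4)
\]
has mean $-4-8\log2$, so both sides equal $-1-\log4$.
\end{proof}

\begin{remark}
For Chenevier's weight at $n=3$, the main terms of \eqref{eq:t} and \eqref{eq:alpha} are approximately $0.08946$ and $-0.12635$. The true values are $t_3=2/3-\gamma\approx0.08945$ and $\alpha_2\approx-0.12658$.
\end{remark}

\appendix
\section{Hypergeometric solutions and explicit coefficients}\label{app}

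For $|\nu|<1/2$ and $a=1/2+\nu$, put
\[
 \Phi_\nu(x)={}_2F_1(a,a;1;-x),\qquad
 \Psi_\nu(\xi)=\frac{\Gamma(2a)}{\Gamma(a)^2}\xi^{-2a}=\int_0^\infty\frac{e^{-\xi y}y^{2\nu}}{\Gamma(1/2+\nu)^2}\dd y.
\]
Euler's integral gives $\Phi_\nu^{(i)}(x)=O(x^{-\operatorname{Re}a-i}\log x)$ as $x\to\infty$, locally uniformly for complex $\nu$. This justifies the differentiations and integrations by parts below.

\begin{lemma}\label{lem:hyp}
For $x>-1$, one has $\Phi_\nu=\HH[\Psi_\nu]\Phi_{-\nu}$.
\end{lemma}
\begin{proof}
Pfaff's transformation, termwise beta integration and Gauss's sum give, for integers $m\ge0$,
\begin{align*}
 \int_0^\infty\frac{\Phi_{-\nu}(y)\dd y}{(1+y)^{2a+m}}
 &=\int_0^1(1-\tau)^{a+m-1}\,{}_2F_1(1-a,a;1;\tau)\dd\tau\\
 &=\frac{{}_2F_1(1-a,a;a+m+1;1)}{a+m}=\frac{\Gamma(a+m)^2}{m!\,\Gamma(2a+m)}.
\end{align*}
So the two sides have the same Taylor series at $x=0$. Both are analytic for $x>-1$.
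\end{proof}

\begin{proposition}\label{prop:coeff}
For smooth $B$, one has $\omega_n=N+2\ell+4\kappa\ell/N+O(\Lambda^3/N^2)$.
\end{proposition}
\begin{proof}
Treat $\Lambda$ as a parameter, and write $\equiv$ for equality of expansions modulo $N^{-3}$. Put $Q=Q_0+Q_1/N+Q_2/N^2$. Let $\widehat F=F_0+\widehat F_1/N+\widehat F_2/N^2$ be the unique solution of
\begin{equation}\label{eq:cont}
 \widehat F\equiv\HH[Q]\widehat F,\qquad\widehat F_1,\widehat F_2=O(x^{-1/2}).
\end{equation}
By \eqref{eq:Gr}, $F_1=\widehat F_1$, and $F_2-\widehat F_2$ depends on neither $B$ nor $\Lambda$. Since $x_0=-x_{-1}=1/(2N)$, equations \eqref{eq:omega} and \eqref{eq:expand} give
\begin{equation}\label{eq:reduce}
 N/\omega_n=\widehat F(0)^2+cN^{-2}+O(\Lambda^3/N^3)
\end{equation}
with an absolute constant $c$. For $B=0$ we have $\widehat F=F_0$ and $\omega_n=N$. Hence $c=0$.

We first solve a model problem. Write $\Phi_\nu=\sum\phi_r\nu^r$ and $\Psi_\nu=\sum\eta_r\nu^r$, so that $\phi_0=F_0$ and $\eta_0=Q_0$. From $\Phi_\nu=1-a^2x+a^2(a+1)^2x^2/4+\cdots$ we read
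\[
 \phi_1(0)=\phi_2(0)=0,\qquad\phi_1'(0)=\phi_2'(0)=-1,\qquad\phi_2''(0)=\tfrac{11}4.
\]
Lemma~\ref{lem:hyp} gives
\[
 \phi_1=-\HH\phi_1+\HH[\eta_1]\phi_0,\qquad
 \phi_2=\HH\phi_2-\HH[\eta_1]\phi_1+\HH[\eta_2]\phi_0.
\]
Differentiate these, using $(\HH[\eta]f)'=\HH[\eta']f=-\eta(1+x)f(0)-\HH[\eta]f'$. The result is
\begin{align*}
 \phi_1'&=\HH\phi_1'+\HH[\eta_1']\phi_0,\\
 \phi_2''&=\HH\phi_2''+\HH[\eta_1']\phi_1'+\HH[\eta_2'']\phi_0-Q_0(1+x).
\end{align*}
To cancel the last term, put $S=(1+2x)F_0'+F_0$. Then $S(0)=3/4$, and $S=O(x^{-1/2})$ by \eqref{eq:F0}. The identity
\[
 (1+2x)\,\partial_x\frac1{1+x+y}=-\partial_y\frac{1+2y}{1+x+y}
\]
and an integration by parts give $S=\HH S+Q_0(1+x)$. Consequently
\[
 F_\varepsilon^*=\phi_0-\varepsilon\phi_1'+\varepsilon^2(\phi_2''+S),\qquad
 Q_\varepsilon^*=\eta_0-\varepsilon\eta_1'+\varepsilon^2\eta_2''
\]
satisfy $F_\varepsilon^*=\HH[Q_\varepsilon^*]F_\varepsilon^*$ modulo $\varepsilon^3$, and $F_\varepsilon^*(0)=1+\varepsilon+\frac72\varepsilon^2$.

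It remains to match the kernels. The kernel $Q_\varepsilon^*$ arises by substituting $\nu=\varepsilon y$ in the Laplace integral for $\Psi_\nu$. Since $\psi(1/2)=-\gamma-\log4$ and $\psi'(1/2)=\pi^2/2$, we have, termwise modulo $\varepsilon^3$,
\[
 Q_\varepsilon^*(\xi)=\frac1\pi\int_0^\infty e^{-\xi y}\exp\bigl(2\varepsilon y(\log(4y)+\gamma)-\tfrac12\pi^2\varepsilon^2y^2\bigr)\dd y.
\]
By Lemma~\ref{lem:b}, $Q(\xi)\equiv\pi^{-1}\int_0^\infty e^{-\xi y}\Theta(y/N)\dd y$. Comparison with \eqref{eq:Theta} shows that $Q(1+x)\equiv\rho^{-1}Q_\varepsilon^*(1+x/\rho)$ when
\[
 \varepsilon=\frac\kappa{\rho N},\qquad
 \rho\equiv1+\frac{2(\ell+\kappa+\kappa\log\rho)}N\equiv1+\frac{2(\ell+\kappa)}N+\frac{4\kappa(\ell+\kappa)}{N^2}.
\]
Thus $\rho^{-1/2}F_\varepsilon^*(x/\rho)$ solves the equation in \eqref{eq:cont}. By \eqref{eq:F0}, its coefficient of $x^{-1/2}\log x$ does not depend on $\rho$, so its terms of orders $N^{-1}$ and $N^{-2}$ are $O(x^{-1/2})$. By uniqueness it agrees with $\widehat F$ modulo $N^{-3}$. Therefore
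\[
 \widehat F(0)^{-2}\equiv\rho(1-2\varepsilon-4\varepsilon^2)\equiv1+\frac{2\ell}N+\frac{4\kappa\ell}{N^2},
\]
and \eqref{eq:reduce} completes the proof.
\end{proof}

\end{document}
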